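\documentclass[10pt,twoside]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Qed}{\hspace*{\fill}$\square$}

\title[The Lichtenbaum-Quillen property in infinite dimension]{The Lichtenbaum-Quillen property for schemes of infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an ind-smooth domain, all of whose residue fields are $C_1$, for which the map from algebraic to \'etale $K$-theory mod $p$ has infinite kernel and infinite cokernel for every prime $p$ and in every degree $\geq 0$. So the Lichtenbaum-Quillen theorem is false without a bound on the Krull dimension, although we show that noetherian schemes need no such bound. The same ring carries non-zero classes in $K_0$ and in the Grothendieck-Witt group which vanish after Zariski hypercompletion. In the case of $K_0$ we determine all of them.
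\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The $K$-groups of a scheme $X$ with finite coefficients are usually computed by means of the comparison maps
$$\rho_i(X):\ K_i(X;\Z/p)\longrightarrow K_i^{\et}(X;\Z/p)$$
to \'etale $K$-theory. The conjecture of Lichtenbaum and Quillen, now a consequence of the norm residue theorem, says that $\rho_i(X)$ is bijective for large $i$. In the general form due to Clausen and Mathew \cite[Theorem 1.2]{CM}, it applies to every quasi-compact and quasi-separated scheme of finite Krull dimension whose residue fields have bounded cohomological dimension. The range in which $\rho_i(X)$ is bijective depends on the residue fields alone, and the Krull dimension does not appear in it. For instance, if all residue fields are $C_1$, then $\rho_i(X)$ is bijective for $i\geq 1$.

This leaves open whether the hypothesis on the Krull dimension is needed at all. Our main result is that it cannot be dropped.

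\subsection{Theorem}
\label{thm:main}
{\it
There is an integral domain $S$, the union of an increasing sequence of smooth algebras over an algebraically closed field of characteristic $0$, with the following properties.
\begin{itemize}
\item[(a)] Every residue field of $S$ is a $C_1$-field.
\item[(b)] For every prime $p$ and every $i\geq 0$, the map
$$K_i(S;\Z/p)\longrightarrow K_i^{\et}(S;\Z/p)$$
has infinite kernel and infinite cokernel.
\end{itemize}
}
\vspace{1ex}

\noindent
Theorem \ref{thm:allChar} gives counterexamples over every field, including the case where $p$ is the characteristic. Recall that $C_1$-fields have cohomological dimension at most $1$, and this is the smallest value for which a counterexample can exist. Indeed, if all residue fields of $X$ are separably closed, then the \'etale and Nisnevich topologies of $X$ agree \cite[Appendix A]{BH}, so that $K(X)=K^{\et}(X)$ by Nisnevich descent.

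These examples rest on the fact that the residue fields of a ring can be made $C_1$ without losing any homotopy $K$-theory. The following is part of theorem \ref{thm:embed}. Its analog for smooth algebras is theorem \ref{thm:universal}.

\subsection{Theorem \rm (Embedding)}
\label{thm:embedIntro}
{\it
Every commutative ring $R$ has a faithfully flat algebra $S$, all of whose residue fields are $C_1$, such that $KH_*(R)\to KH_*(S)$ is injective, both integrally and with finite coefficients.
}
\vspace{2ex}

Each local ring of the domain in theorem \ref{thm:main} does have the Lichtenbaum-Quillen property (remark \ref{rmk:local}). What breaks down is the passage from stalks to global sections. We make this precise by comparing $K$-theory, which satisfies Mayer-Vietoris, with its Zariski hypercompletion $K^{\hyp}$. Write $SK_0(S)$ for the group of classes of rank $0$ and trivial determinant.

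\subsection{Theorem \rm (Phantom classes)}
\label{thm:phantomIntro}
{\it
For the ring $S$ of theorem \ref{thm:main}, the group $K_0^{\hyp}(S)$ is an extension of $\Z\oplus\Pic(S)$ by a $\Q$-vector space. The map
$$K_0(S)\longrightarrow K_0^{\hyp}(S)$$
is not surjective. Its kernel is the torsion subgroup of $SK_0(S)$, and this subgroup has elements of every prime order. Moreover, neither \'etale $K$-theory nor Grothendieck-Witt theory is a Zariski hypersheaf on $\Spec S$.
}
\vspace{2ex}

In particular, the \'etale hyperdescent theorem \cite[Theorem 1.3]{CM} also needs its hypothesis on the Krull dimension. By contrast, noetherian schemes of infinite dimension behave well.

\subsection{Theorem \rm (Noetherian schemes)}
\label{thm:noeth}
{\it
Let $p$ be a prime and let $X$ be a noetherian scheme. Assume that all residue fields $\kappa$ of $X$ satisfy $d_p(\kappa)\leq d$, with $d_p$ as in \ref{subsec:CM}, and put $N=\max(d-2,0)$. Then $K_i(X)_{(p)}\to K_i^{\et}(X)_{(p)}$ is injective for $i=N$ and bijective for $i>N$.
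}
\vspace{2ex}

For noetherian schemes of finite dimension, hyperdescent goes back to Brown and Gersten \cite{BG}, Thomason \cite{Tho}, and Thomason and Trobaugh \cite{TT}. Rosenschon and {\O}stv{\ae}r \cite{RO} combined these methods with the norm residue theorem, and Clausen and Mathew \cite{CM} removed the noetherian hypothesis. The comparison of \'etale with Selmer $K$-theory in \cite{CM}, and the continuity of \'etale $K$-theory proved there, require no finiteness assumption. Theorems \ref{thm:main} and \ref{thm:phantomIntro} show that the other two main theorems of that article do.

It was known that descent spectral sequences can give the wrong answer in infinite dimension. Aoki \cite[Theorem A and \S2]{Aok} identifies the non-positive $K$-groups of the ring of complex valued continuous functions on a compact space with sheaf cohomology with coefficients in $ku$. He observes that the latter need not agree with its Postnikov completion. These rings have algebraically closed residue fields, so they cannot be used for theorem \ref{thm:main}.

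Our construction is modeled on two older ones. The first is Merkurjev's method of lowering the cohomological dimension of a field by an infinite tower of function fields \cite{Mer}, see also \cite{CTM}. The second is Dranishnikov's compact space of infinite dimension and finite cohomological dimension \cite{Dra}, where a class in topological $K$-theory survives an infinite tower of modifications. A tower of function fields kills classes in higher $K$-theory. We therefore use projective models over the whole base. Their fibres have holomorphic Euler characteristic $1$, so that push-forward splits pull-back. Jouanolou's device \cite{Jou} then makes each stage affine, and we can pass to the limit.

\subsection*{Prerequisites}
We use the formal properties of $K$-theory from \cite{TT} and the language of sheaves of spectra as in \cite[\S2]{CM}. The theorems we need from \cite{CM} are listed in \ref{subsec:CM}. Rings are commutative, and schemes are quasi-compact and quasi-separated. We write $K$ for non-connective $K$-theory and $KH$ for homotopy $K$-theory \cite{Wei}.

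\section{Hypersheaves and the noetherian case}

This section fixes the terminology concerning sheaves of spectra, records the results on \'etale $K$-theory which are used later, and proves theorem \ref{thm:noeth}.

\subsection{Sheaves, hypersheaves and phantoms}
\label{subsec:sheaves}
The Zariski site of a scheme $X$ consists of its quasi-compact open subsets. A presheaf $G$ of spectra on this site is a {\em sheaf} if and only if $G(\emptyset)=0$ and $G$ satisfies Mayer-Vietoris for unions of two open subsets. Examples are $K$, $KH$, and the \'etale sheafification $K^{\et}$ of $K$. We write $\pi_nG$ for the homotopy sheaves of $G$, and $\tau_{\leq n}G$, $\tau_{\geq n}G$ for its truncations in the category of sheaves.

A sheaf is a {\em hypersheaf} if it is local for the maps which induce isomorphisms on all homotopy sheaves. Truncated sheaves are hypersheaves, and so are limits and direct images of hypersheaves. There is a universal map $G\to G^{\hyp}$ to a hypersheaf, and the functor $G\mapsto G^{\hyp}$ is exact. We call a class in $\pi_0(G(X))$ a {\em phantom} if it vanishes in $\pi_0(G^{\hyp}(X))$. A map of sheaves sends phantoms to phantoms.

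The same terminology applies to the \'etale site and to sheaves of pointed spaces. The functor $\Omega^{\infty}$ commutes with hypercompletion, so $G$ and $\Omega^{\infty}G$ have the same phantoms.

\subsection{Lemma}
\label{lem:conn}
{\it
Let $G$ be a sheaf of spectra on the Zariski or the \'etale site of $X$ with $\pi_nG=0$ for $n<c$. Assume that the groups $H^i(U,\pi_nG)$ vanish for $i$ large, uniformly in $n$ and in the object $U$ of the site. If $H^i(X,\pi_nG)=0$ for all $n$ and all $i>e$, then the homotopy groups of $G^{\hyp}(X)$ vanish in degrees less than $c-e$.
}

\subsection*{\it Proof}
By \cite[Proposition 2.10]{CM}, the uniform bound implies $G^{\hyp}=\lim_n\tau_{\leq n}G$. The fibre of $(\tau_{\leq n}G)(X)\to(\tau_{\leq n-1}G)(X)$ has $j$-th homotopy group $H^{n-j}(X,\pi_nG)$, which is zero for $j<n-e$. Hence the tower of $j$-th homotopy groups is eventually constant for every $j$, and it is zero for $j<c-e$.
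\Qed

\subsection{Reminder on \'etale $K$-theory}
\label{subsec:CM}
Let $p$ be a prime. For a field $\kappa$, let $d_p(\kappa)$ be the virtual mod $p$ cohomological dimension of $\kappa$ if $\chr\kappa\neq p$, and put $d_p(\kappa)=1+\dim_{\kappa}\Omega^1_{\kappa/\kappa^p}$ otherwise. Let $L_1$ be Bousfield localization at complex $K$-theory. It commutes with filtered colimits \cite{Bou}. The following statements are contained in theorems 1.1, 1.2, 1.3, 1.5 and 1.7 of \cite{CM}, in this order. For (a), note that topological cyclic homology vanishes mod $p$ when $p$ is invertible.
\begin{itemize}
\item[(a)] If $p$ is invertible on $X$, then the natural map $K_i^{\et}(X;\Z/p)\to\pi_i(L_1K(X)/p)$ is bijective for $i\geq 0$.
\item[(b)] If $X$ has finite Krull dimension and its residue fields satisfy $d_p(\kappa)\leq d$, then $K_i(X)_{(p)}\to K_i^{\et}(X)_{(p)}$ is bijective for $i\geq\max(d-2,0)$.
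\item[(c)] If $X$ has finite Krull dimension and its residue fields have bounded virtual cohomological dimension, then $K^{\et}$ is a hypersheaf on the \'etale site of $X$.
\item[(d)] The functor $K^{\et}$ commutes with filtered colimits of rings.
\item[(e)] If $X$ has finite Krull dimension, then every Zariski sheaf of spectra on $X$ is a hypersheaf.
\end{itemize}

If $k$ is an algebraically closed field with $\chr k\neq p$, then the $p$-completion of $K(k)$ is that of $ku$, by Suslin's theorem \cite{Sus}. Its homotopy ring is $\Z_p[\beta]$ with $\beta$ in degree $2$. For a $k$-algebra $A$, the spectrum $L_1K(A)/p$ is obtained from $K(A)/p$ by inverting $\beta$.
\vspace{2ex}

The next lemma is a variant of the argument of Brown and Gersten \cite{BG}. It is probably known to experts.

\subsection{Lemma}
\label{lem:noeth}
{\it
Every Zariski sheaf of spectra on a noetherian scheme $X$ is a hypersheaf.
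}

\subsection*{\it Proof}
We have to show that a sheaf $G$ with vanishing stalks is zero. Since open subschemes of $X$ are noetherian, it suffices to show $G(X)=0$. For a closed subset $Z$ and an open subset $U$ of $X$, let $G_Z(U)$ be the fibre of $G(U)\to G(U-Z)$. Let $s\in\pi_n(G(X))$, and choose $Z$ minimal such that $s$ lifts to some $s'\in\pi_n(G_Z(X))$. We claim that $Z$ is empty.

If not, let $x$ be a generic point of $Z$, and put $X_x=\Spec O_{X,x}$. Two open subsets of $X$ with the same trace on $X_x$ agree near $x$. So the formula
$$V\cap X_x\ \longmapsto\ \colim_{U\ni x}G(V\cap U)$$
defines a presheaf on $X_x$. It satisfies Mayer-Vietoris, and its stalks are stalks of $G$. A noetherian local ring has finite dimension, so this sheaf is zero by \ref{subsec:CM} (e). The cases $V=X$ and $V=X-Z$ show that $\colim_{U\ni x}G_Z(U)=0$.

Hence $s'$ vanishes in $G_Z(U)$ for some open neighborhood $U$ of $x$. Mayer-Vietoris gives a homotopy fibration
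$$G_{Z-U}(X)\longrightarrow G_Z(X)\longrightarrow G_Z(U).$$
Thus $s$ lifts to $G_{Z-U}(X)$, which contradicts the minimality of $Z$.
\Qed

\subsection*{\it Proof of theorem \ref{thm:noeth}}
Let $G$ be the fibre of $K_{(p)}\to K^{\et}_{(p)}$, considered as a Zariski sheaf on $X$. By \ref{subsec:CM} (d) and the continuity of $K$-theory, its stalk at $x$ is the corresponding fibre for the ring $O_{X,x}$. This ring has finite dimension, so the stalk has no homotopy in degrees $\geq N$, by \ref{subsec:CM} (b). By lemma \ref{lem:noeth}, we have $\tau_{\geq N}G=0$. Therefore $G(X)$ has no homotopy in degrees $\geq N$.
\Qed

\section{Rings with $C_1$ residue fields}

Recall that a field is $C_1$ if every form of degree $d\geq 1$ in more than $d$ variables over it has a non-trivial zero. We give two constructions of rings whose residue fields have this property. The first (theorem \ref{thm:embed}) works over any ring. The second (theorem \ref{thm:universal}) preserves smoothness but needs characteristic $0$. The following notion describes their effect on $K$-theory.

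\subsection{Definition}
\label{dfn:pure}
A map of spectra $E\to E'$ is {\em pure} if $H(E)\to H(E')$ is injective for every functor $H$ from spectra to abelian groups which commutes with filtered colimits.

\subsection{Remark}
\label{rmk:pure}
A map which has a retraction up to homotopy is pure. Pure maps are closed under composition and under filtered colimits. If $g\circ f$ is pure, then so is $f$. The functors $H$ we will use are
$$\pi_iE,\qquad \pi_i(E/m),\qquad \pi_i(L_1E/p),\qquad (\pi_0E/\text{torsion})\otimes\Z/2,$$
together with
$$Q_i(E)=\coker\big(\pi_i(E/p)\to\pi_i(L_1E/p)\big).$$

\subsection{Jouanolou's device}
\label{subsec:jouanolou}
Over any ring, let $J_n\subset\PP^n\times\PP^n$ be the open subscheme $\sum T_iT_i'\neq 0$. It is affine, and the first projection $J_n\to\PP^n$ is a Zariski locally trivial bundle of affine spaces. Such bundles induce equivalences on $KH$, by homotopy invariance and Mayer-Vietoris \cite{Wei}, \cite[9.11]{TT}. More generally, every quasi-projective variety $Y$ over a field is the base of such a bundle $Y'\to Y$ with $Y'$ affine \cite{Jou}. If $Y$ is smooth and connected, then so is $Y'$, and $K(Y)\to K(Y')$ is an equivalence.

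\subsection{Adjoining a zero of a form}
Let $A$ be a ring. Call a form $f\in A[T_0,\dots,T_n]$ of degree $d$ {\em admissible} if $1\leq d\leq n$ and the coefficient of $T_0^d$ is $1$. Let $V_f\subset\PP^n_A$ be its zero scheme. The fibre product $V_f\times_{\PP^n}J_n$ is closed in $J_n$, so it is the spectrum of an $A$-algebra $A\langle f\rangle$. The formation of $A\langle f\rangle$ commutes with extension of scalars.

\subsection{Lemma}
\label{lem:oneForm}
{\it
For an admissible form $f$, the $A$-algebra $A\langle f\rangle$ is faithfully flat, and $KH(A)\to KH(A\langle f\rangle)$ has a retraction.
}

\subsection*{\it Proof}
Since $f$ is monic in $T_0$, projection from the point $(1:0:\dots:0)$ makes $V_f$ finite and locally free of degree $d$ over $\PP^{n-1}_A$. So $\pi:V_f\to\Spec A$ is projective, faithfully flat and finitely presented. This gives the first claim, and it shows that $R\pi_*$ preserves perfect complexes.

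There is an exact sequence $0\to O(-d)\to O\to O_{V_f}\to 0$ on $\PP^n_A$, and $O(-d)$ has no cohomology because $1\leq d\leq n$. Hence the unit map $A\to R\pi_*O_{V_f}$ is a quasi-isomorphism. By the projection formula, $R\pi_*$ is a retraction of $\pi^*$ on perfect complexes. Both functors are $\Z$-linear, and $KH$ is functorial for $\Z$-linear exact functors between categories of perfect complexes. So $KH(A)\to KH(V_f)$ has a retraction. Finally, $KH(V_f)\to KH(A\langle f\rangle)$ is an equivalence, by \ref{subsec:jouanolou}.
\Qed

\subsection{Theorem \rm (Embedding)}
\label{thm:embed}
{\it
For every ring $R$ there is a faithfully flat $R$-algebra $S$ such that all residue fields of $S$ are $C_1$ and $KH(R)\to KH(S)$ is pure. If $R$ is a filtered colimit of regular noetherian rings, then $K(R)\to K(S)$ is pure as well.
}

\subsection*{\it Proof}
For a ring $A$, let $T(A)$ be the tensor product over $A$ of the algebras $A\langle f\rangle$, where $f$ runs through all admissible forms over $A$. It is the filtered colimit of the finite tensor products, and each of these is obtained from $A$ by finitely many steps as in lemma \ref{lem:oneForm}. So $T(A)$ is faithfully flat over $A$, and $KH(A)\to KH(T(A))$ is pure. Put
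$$S=\colim\,\big(R\to T(R)\to T(T(R))\to\cdots\big).$$
Then $S$ is faithfully flat over $R$, and $KH(R)\to KH(S)$ is pure. An admissible form $f$ over $S$ comes from an admissible form at a finite stage, so $V_f$ has an $S$-point.

Let $\p$ be a prime ideal of $S$, and let $g(T_0,\dots,T_n)$ be a form over its residue field $\kappa(\p)$ of degree $d$ with $1\leq d\leq n$. To find a zero of $g$, we may assume that its coefficients lie in $S/\p$. Let $a$ be the coefficient of $T_0^d$. If $a=0$, then $(1,0,\dots,0)$ is a zero. Otherwise,
$$a^{d-1}\,g(T_0/a,\,T_1,\dots,T_n)$$
is an admissible form over $S/\p$. It lifts to an admissible form $f$ over $S$, and an $S$-point of $V_f$ yields a non-trivial zero of $g$ over $\kappa(\p)$. So $\kappa(\p)$ is $C_1$.

Under the last hypothesis we have $K(R)=KH(R)$, and the pure map $K(R)\to KH(S)$ factors through $K(S)$.
\Qed
\vspace{2ex}

The schemes $V_f$ are usually singular. In characteristic $0$ we can use the following lemma instead. Rationally connected varieties are understood to be geometrically so.

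\subsection{Lemma}
\label{lem:oneVariety}
{\it
Let $A$ be a smooth domain over a field $k$ of characteristic $0$, and let $W$ be a smooth projective rationally connected variety over the fraction field of $A$. Then there is a smooth $k$-domain $A'\supset A$ such that $W$ has a point over the fraction field of $A'$, and such that $K(A)\to K(A')$ has a retraction.
}

\subsection*{\it Proof}
By resolution of singularities, $W$ is the generic fibre of a projective morphism $\pi:Y\to\Spec A$ with $Y$ smooth and connected over $k$. Both schemes are regular, so there is a push-forward $\pi_*:K(Y)\to K(A)$. By the projection formula, $\pi_*\pi^*$ acts on $K_*(A)$ as multiplication by $u=[R\pi_*O_Y]\in K_0(A)$.

The variety $W$ has no non-zero global differential forms of positive degree \cite[IV.3.8]{Kol}. By Hodge symmetry, $H^i(W,O_W)=0$ for $i>0$, so $u$ has rank $1$. Classes of rank $0$ in $K_0(A)$ are nilpotent. Hence $u$ is a unit, and $\pi_*\pi^*$ is an equivalence. Now let $\Spec A'\to Y$ be a bundle of affine spaces as in \ref{subsec:jouanolou}.
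\Qed

\subsection{Theorem \rm (Smooth embedding)}
\label{thm:universal}
{\it
Let $k$ be a countable algebraically closed field of characteristic $0$. There is a sequence $k=A_0\subset A_1\subset\cdots$ of smooth $k$-domains whose union $S$ has the following properties.
\begin{itemize}
\item[(a)] All residue fields of $S$ are $C_1$.
\item[(b)] For every smooth connected quasi-projective $k$-variety $Y$, there is a $k$-morphism $\Spec S\to Y$ such that $K(Y)\to K(S)$ is pure.
\end{itemize}
}

\subsection*{\it Proof}
Over a countable field there are only countably many varieties, up to isomorphism. Let $B_0,B_1,\dots$ be a list of all smooth $k$-domains. Choose a surjection $\N\to\N\times\N:n\mapsto(a(n),b(n))$ with $a(n)\leq n$. Whenever $A_a$ has been constructed, we choose a list $W_{a,0},W_{a,1},\dots$ of all smooth projective rationally connected varieties over its fraction field.

Given $A_n$, the ring $A_n\otimes_kB_n$ is a smooth domain, because $k$ is algebraically closed. Let $A_{n+1}$ be the result of applying lemma \ref{lem:oneVariety} to this ring and to the base change of $W_{a(n),b(n)}$ to its fraction field. Both $A_n$ and $B_n$ have $k$-points. So both maps
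$$K(A_n)\longrightarrow K(A_{n+1})\longleftarrow K(B_n)$$
have retractions. It follows that $K(A_{n+1})\to K(S)$ is pure, and hence so is $K(B_n)\to K(S)$. Together with \ref{subsec:jouanolou}, this proves (b).

Let $F$ be the fraction field of $S$. A smooth projective rationally connected variety over $F$ is the base change of some $W_{a,b}$, so it has an $F$-point. By Chow's lemma and resolution of singularities, the same holds for smooth proper ones. A field of characteristic $0$ with this property is $C_1$, by a theorem of Hogadi and Xu \cite[Corollary 1.5]{HX}.

Now let $\p$ be a prime ideal of $S$, and let $g$ be a form of degree $d$ in more than $d$ variables over $\kappa(\p)$. A non-zero scalar multiple of $g$ lifts to a form $f$ over $S$, and $f$ has a non-trivial zero over $F$. For large $n$, the form $f$ is defined over $A_n$, and this zero is defined over the fraction field of $A_n$. Put $\q=\p\cap A_n$. The ring $(A_n)_{\q}$ is regular local, so it is dominated by a valuation ring of its fraction field with residue field $\kappa(\q)$. One obtains such a valuation from a regular system of parameters. Specializing the zero along it gives a non-trivial zero of $g$ over $\kappa(\q)\subset\kappa(\p)$. This proves (a).
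\Qed

\section{Failure of the Lichtenbaum-Quillen property}

In this section we prove theorem \ref{thm:main} and its variant in arbitrary characteristic, theorem \ref{thm:allChar}. The next lemma reduces both to computations on smooth varieties.

\subsection{Lemma}
\label{lem:transport}
{\it
Let $X\to Y$ be a morphism of schemes such that $K(Y)\to K(X)$ is pure, and let $i\geq 0$. Then $\ker\rho_i(Y)\to\ker\rho_i(X)$ is injective. If $p$ is invertible on $Y$, then $\coker\rho_i(Y)\to\coker\rho_i(X)$ is injective, too.
}

\subsection*{\it Proof}
The first map is a restriction of the injective map $K_i(Y;\Z/p)\to K_i(X;\Z/p)$. By \ref{subsec:CM} (a), the second is the map $Q_i(K(Y))\to Q_i(K(X))$, with $Q_i$ as in remark \ref{rmk:pure}.
\Qed

\subsection{Lemma}
\label{lem:coker}
{\it
Let $k$ be an algebraically closed field with $\chr k\neq p$, and let $i\geq 0$. Then the cokernel of $\rho_i(\Gm^n)$ contains an $\F_p$-vector space of dimension $\binom{n}{i+2}$.
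}

\subsection*{\it Proof}
By the fundamental theorem of $K$-theory, a sum of $\binom{n}{i+2}$ copies of $\Sigma^{i+2}K(k)$ is a retract of $K(\Gm^n)$. We have
$$Q_i(\Sigma^{i+2}K(k))=Q_{-2}(K(k))=\F_p\cdot\beta^{-1}.$$
Now use \ref{subsec:CM} (a).
\Qed
\vspace{2ex}

Elements in the kernel of $\rho_0$ will be products of two classes of rank $0$.

\subsection{Lemma}
\label{lem:product}
{\it
Let $Y$ be a smooth connected affine variety over an algebraically closed field $k$. Assume that $p=\chr k$ or that $\dim Y\leq 3$. Then the product of any two classes of rank $0$ in $K_0(Y)$ vanishes in $K_0^{\et}(Y;\Z/p)$.
}

\subsection*{\it Proof}
On the \'etale site of $Y$, the sheaf $K^{\et}$ is a connective sheaf of ring spectra with $\pi_0=\Z$. A class of rank $0$ lifts to a section of $\tau_{\geq 1}K^{\et}$, so a product of two such classes lifts to a section of $\tau_{\geq 2}K^{\et}$. It therefore suffices to show $\pi_0(G(Y))=0$ for $G=(\tau_{\geq 2}K^{\et})/p$. By \ref{subsec:CM} (c), $G$ is a hypersheaf. Its homotopy sheaves are killed by $p^2$, so the uniform bound required in lemma \ref{lem:conn} holds.

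If $p=\chr k$, then the affine scheme $Y$ has $p$-cohomological dimension at most $1$ \cite[X 5.1]{SGA4}. Apply lemma \ref{lem:conn} with $c=2$ and $e=1$.

If $p\neq\chr k$, let $O$ be a strictly henselian local ring of $Y$. By rigidity \cite{Gab}, \cite{Sus}, we have $K_3(O;\Z/p)=0$, and $K_2(O;\Z/p)\to\mu_p(O)$ is bijective. The latter means $K_2(O)/p=0$. The groups $K_2(O)/p$ and $K_3(O;\Z/p)$ are the stalks of $\pi_2G$ and $\pi_3G$, so $\pi_nG=0$ for $n<4$. By Artin's vanishing theorem \cite[XIV 3.2]{SGA4}, the cohomological dimension of $Y$ is at most $3$. Apply lemma \ref{lem:conn} with $c=4$ and $e=3$.
\Qed
\vspace{2ex}

From now on, $h$ denotes the class $1-[O(-1)]$ on a projective space, or its pull-back to a scheme over that space. Thus $K_0(\PP^n)=\Z[h]/(h^{n+1})$ over a field. The class $h^2$ has rank $0$ and trivial determinant.

\subsection{Theorem}
\label{thm:allChar}
{\it
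For every field $k$ there is a $k$-algebra $S$, all of whose residue fields are $C_1$, such that $\rho_i(S)$ is not bijective for any prime $p$ and any $i\geq 0$. More precisely, $\rho_i(S)$ is not surjective if $p\neq\chr k$, and it is not injective if $p=\chr k$.
}

\subsection*{\it Proof}
We may assume that $k$ is algebraically closed. Let $J=J_2$ be the affine $k$-variety of \ref{subsec:jouanolou}, and apply theorem \ref{thm:embed} to
$$R=O(J)[t_1^{\pm1},t_2^{\pm1},\dots].$$
The coordinate rings of $\Gm^n$ and of $J\times\Gm^n$ are retracts of $R$, so their $K$-theory spectra map purely to $K(S)$. If $p\neq\chr k$, the claim follows from lemmas \ref{lem:transport} and \ref{lem:coker} with $n=i+2$.

Let $p=\chr k$. The class $h^2$ is non-zero in $K_0(J)/p=K_0(\PP^2)/p$. By the fundamental theorem, $h^2\cdot\{t_1,\dots,t_i\}$ is non-zero in $K_i(J\times\Gm^i;\Z/p)$. It lies in the kernel of $\rho_i$, by lemma \ref{lem:product} and because $K^{\et}/p$ is a module over $K$. Apply lemma \ref{lem:transport}.
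\Qed

\subsection{The threefolds $U_p$ and the ring $S$}
\label{subsec:Up}
By the Noether-Lefschetz theorem, for each prime $p$ there is a smooth surface $D_p\subset\PP^3_{\C}$ of degree $2p$ whose Picard group is generated by $O(1)$. Fix a countable algebraically closed subfield $k\subset\C$ over which all $D_p$ are defined. Let $U_p$ be the smooth affine threefold $\PP^3_k-D_p$. For the rest of the article, $S$ is the ring which theorem \ref{thm:universal} provides for this field $k$.

\subsection{Lemma}
\label{lem:Up}
{\it
In $K_0(U_p)$ we have $h^3=0$ and $2p\cdot h^2=0$, and the class $h^2$ is not divisible by $p$.
}

\subsection*{\it Proof}
Put $d=2p$. The class of $O_{D_p}$ in $K_0(\PP^3)$ is
$$f=1-(1-h)^d=d\,h-\tbinom{d}{2}h^2+\tbinom{d}{3}h^3,$$
and the class of a closed point of $D_p$ is $h^3$. Both vanish on $U_p$. Since $fh\equiv dh^2$ modulo $h^3$, we obtain the two relations.

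The last claim may be checked over $\C$. There $K_0(D_p)$ is generated by $1$, $h$ and the classes of closed points, by the assumption on the Picard group. The localization sequence shows that $K_0$ of the complement is $\Z[h]/(f,h^3)$. Both $d$ and $\binom{d}{2}=p(2p-1)$ are divisible by $p$. So the reduction of this ring mod $p$ is $\F_p[h]/(h^3)$, in which $h^2\neq 0$.
\Qed

\subsection*{\it Proof of theorem \ref{thm:main}}
Part (a) is theorem \ref{thm:universal} (a). Fix $p$ and $i\geq 0$. By theorem \ref{thm:universal} (b) and lemma \ref{lem:transport}, it suffices to find smooth connected affine $k$-varieties for which the kernel, respectively the cokernel, of $\rho_i$ is arbitrarily large. For the cokernel, this is lemma \ref{lem:coker}.

For the kernel, let $Y=U_p\times\Gm^i$ and
$$y=h^2\cdot\{t_1,\dots,t_i\}\ \in\ K_i(Y)/p\ \subset\ K_i(Y;\Z/p).$$
By lemma \ref{lem:Up} and the fundamental theorem, $y\neq 0$. By lemma \ref{lem:product}, we have $\rho_i(y)=0$. The restriction of $y$ to a $k$-point of $Y$ is zero. Restricting to the $n$ copies of $Y$ through a $k$-point of $Y^n$, we see that the pull-backs of $y$ along the $n$ projections $Y^n\to Y$ are linearly independent over $\F_p$. They all lie in the kernel of $\rho_i(Y^n)$.
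\Qed

\section{Phantom classes}

The aim of this section is to prove theorem \ref{thm:phantomIntro}, which is the combination of theorem \ref{thm:hyp} and corollaries \ref{cor:K} and \ref{cor:GW}. We keep the ring $S=\bigcup A_n$ of \ref{subsec:Up}. We write $F$ for its fraction field, $X=\Spec S$ and $X_n=\Spec A_n$. All sheaves and cohomology groups are taken in the Zariski topology.

Every quasi-compact open subset $U\subset X$ is the limit of a system of open subsets $U_n\subset X_n$, $n\gg0$, each of which is the preimage of the previous one. We have $K(U)=\colim K(U_n)$, by \cite[7.2]{TT}. In particular, $K$ is a connective sheaf on $X$.

\subsection{Proposition}
\label{prop:htpySheaves}
{\it
For every prime $p$ and every $j\geq 0$, multiplication by $\beta^j$ defines isomorphisms of sheaves on $X$
$$\Z/p\ \cong\ \pi_{2j}(K/p)\qquad\text{and}\qquad O_X^*/p\ \cong\ \pi_{2j+1}(K/p).$$
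}

\subsection*{\it Proof}
We begin with the generic point. The field $F$ is $C_1$, so its cohomological dimension is at most $1$. By \ref{subsec:CM} (a) and (b), we have $K_m(F;\Z/p)=\pi_m(L_1K(F)/p)$ for $m\geq 1$. So $\beta:K_m(F;\Z/p)\to K_{m+2}(F;\Z/p)$ is bijective for $m\geq 1$. It is also bijective for $m=0$, because $K_2(F)/p=0$ by the Merkurjev-Suslin theorem \cite{MS}. Hence
$$K_{2j}(F;\Z/p)=\Z/p\cdot\beta^j\qquad\text{and}\qquad K_{2j+1}(F;\Z/p)=(F^*/p)\cdot\beta^j.$$

Let $O=S_{\p}$ be a local ring of $X$. It is the union of the local rings $O_n=(A_n)_{\p\cap A_n}$, whose fraction fields we denote by $F_n$. The maps $K_m(O_n;\Z/p)\to K_m(F_n;\Z/p)$ are injective, by the universal exactness of the Gersten complex \cite{Gra}. So $K_m(O;\Z/p)\to K_m(F;\Z/p)$ is injective. This settles the case of even degrees.

Since $O$ is normal, $O^*/p\to F^*/p$ is injective. It remains to show that every $z\in K_{2j+1}(O;\Z/p)$ is of the form $u\beta^j$ with $u\in O^*$. The image of $z$ over $F$ is $f\beta^j$ for some $f\in F^*$. For large $n$, the class $z$ comes from $O_n$, we have $f\in F_n^*$, and the equation $z=f\beta^j$ holds over $F_n$. Let $\q$ be a prime ideal of height one in $O_n$. The residue of $z$ at $\q$ is zero, and the residue map is $\beta$-linear. Thus $v_{\q}(f)\beta^j=0$ in $K_{2j}(\kappa(\q);\Z/p)$. The class $\beta^j$ is non-zero in this group, since $\kappa(\q)$ is a filtered colimit of $k$-algebras which have $k$-points. So all valuations $v_{\q}(f)$ are divisible by $p$. As $O_n$ is factorial, $f$ is the product of a unit of $O_n$ and a $p$-th power.
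\Qed

\subsection{Remark}
\label{rmk:local}
By the proposition, inverting $\beta$ does not change the non-negative $K$-groups mod $p$ of a local ring $S_{\p}$. Hence $\rho_i(S_{\p})$ is bijective for all $\p$ and all $i\geq 0$.

\subsection{Lemma}
\label{lem:cd}
{\it
For every quasi-compact open subset $U\subset X$ and all $i\geq 2$, the groups $H^i(U,\Z/p)$ and $H^i(U,O_X^*/p)$ are zero.
}

\subsection*{\it Proof}
The space $X$ is irreducible, so constant sheaves on it are flasque. This applies to $\Z/p$ and to $\mu_p$. On the smooth variety $U_n$, the divisor map is a flasque resolution of $O^*$ of length $1$. Cohomology commutes with the limit $U=\lim U_n$, so $H^i(U,O_X^*)=0$ for $i\geq 2$. The claim now follows from the exact sequence
$$0\longrightarrow\mu_p\longrightarrow O_X^*\stackrel{p}{\longrightarrow}O_X^*\longrightarrow O_X^*/p\longrightarrow 0.$$
\Qed

\subsection{Theorem}
\label{thm:hyp}
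{\it
There is an exact sequence
$$0\longrightarrow V\longrightarrow K_0^{\hyp}(S)\longrightarrow\Z\oplus\Pic(S)\longrightarrow 0$$
in which $V$ is a $\Q$-vector space. A class in $K_0(S)$ is a phantom if and only if it is a torsion element of $SK_0(S)$.
}

\subsection*{\it Proof}
Rank and determinant identify $\tau_{\leq 1}K$ with the sheaf of $\Z$-graded line bundles. Its spectrum of global sections has $\pi_0=\Z\oplus\Pic(S)$ and $\pi_1=S^*$, and these groups are quotients of $K_0(S)$ and $K_1(S)$. Put $E=(\tau_{\geq 2}K)^{\hyp}(X)$. Since $\tau_{\leq 1}K$ is a hypersheaf, there is a homotopy fibration
$$E\longrightarrow K^{\hyp}(X)\longrightarrow(\tau_{\leq 1}K)(X).$$
It yields the exact sequence of the theorem with $V=\pi_0E$.

Let $p$ be a prime and put $G=(\tau_{\geq 2}K)/p$, so that $E/p=G^{\hyp}(X)$. We have $\pi_nG=\pi_n(K/p)$ for $n\geq 3$. The sheaf $\pi_2G$ is the kernel of the surjection $\pi_2(K/p)\to\mu_p$, so it vanishes by proposition \ref{prop:htpySheaves}. By the same proposition and lemma \ref{lem:cd}, we can apply lemma \ref{lem:conn} with $c=3$ and $e=1$. We obtain $\pi_0(E/p)=\pi_1(E/p)=0$, so multiplication by $p$ is bijective on $V$. Thus $V$ is a $\Q$-vector space. The group $SK_0(S)$ maps to $V$, hence its torsion elements are phantoms.

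Conversely, let $x\in K_0(S)$ be a phantom. The exact sequence shows $x\in SK_0(S)$. By \cite{Gil}, the Chern class $c_j$ is induced by a map of sheaves of spaces on smooth $k$-schemes from $\Omega^{\infty}K$ to the Eilenberg-Mac Lane sheaf $C_j=K(\mathcal{K}_j,j)$. Here $\pi_0(C_j(Y))=H^j(Y,\mathcal{K}_j)=\CH^j(Y)$. The presheaf $U\mapsto\colim_nC_j(U_n)$ on $X$ satisfies Mayer-Vietoris and is truncated, so it is a hypersheaf. It follows that $c_j(x)=0$ in $\colim_n\CH^j(X_n)$ for all $j\geq 1$.

The class $x$ comes from some $X_m$, on which it has only finitely many non-zero Chern classes. So all its Chern classes vanish on some $X_n$ with $n\geq m$. The Chern character $K_0(X_n)\otimes\Q\to\CH^*(X_n)\otimes\Q$ is bijective \cite[15.2.16]{Ful}. Hence $x$ is torsion.
\Qed

\subsection{Corollary}
\label{cor:K}
{\it
\begin{itemize}
\item[(a)] The group $K_0(S)$ contains phantoms of every prime order.
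\item[(b)] The map $K_0(S)\to K_0^{\hyp}(S)$ is not surjective.
\item[(c)] For every prime $p$, the group $K_0^{\et}(S;\Z/p)$ contains a non-zero phantom. In particular, $K^{\et}$ is neither a Zariski nor an \'etale hypersheaf on $X$.
\end{itemize}
}

\subsection*{\it Proof}
By lemma \ref{lem:Up}, the class $h^2\in SK_0(U_p)$ has finite order divisible by $p$. By theorem \ref{thm:universal} (b), the group $SK_0(U_p)$ embeds in $SK_0(S)$. So (a) follows from theorem \ref{thm:hyp}.

Choose a morphism $X\to\PP^2$ which is pure on $K$-theory, and let $y\in SK_0(S)$ be the pull-back of $h^2$. The image of $y$ in $K_0^{\hyp}(S)$ lies in $V$, so it is divisible. If the map in (b) were surjective, then $y$ would be divisible by $2$ modulo phantoms, hence modulo torsion. This contradicts purity, since $h^2$ is not divisible by $2$ in the torsion free group $K_0(\PP^2)$.

Divisibility also shows that $y$ defines a phantom for the sheaf $K/p$, hence for $K^{\et}/p$. By the projective bundle formula, $\pi_0(L_1K(\PP^2)/p)$ is an $\F_p$-vector space with basis $1,h,h^2$. By purity and \ref{subsec:CM} (a), the class $y$ is non-zero in $K_0^{\et}(S;\Z/p)$. This proves (c), because the restriction of an \'etale hypersheaf to the Zariski site is a hypersheaf.
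\Qed

\subsection{Remark}
Let $f:Y\to X$ be a morphism from a scheme which is noetherian or of finite Krull dimension. By lemma \ref{lem:noeth} and \ref{subsec:CM} (e), the sheaf $f_*K$ is a hypersheaf, so $f^*$ factors through $K^{\hyp}$. Thus every torsion class in $SK_0(S)$ vanishes on every such $Y$.
\vspace{2ex}

We conclude with hermitian $K$-theory. For a quasi-compact open subset $U\subset X$, let $GW(U)$ be the Grothendieck-Witt space of vector bundles on $U$ with their usual duality. Its group of components is the Grothendieck-Witt group $GW_0(U)$ of symmetric bilinear spaces. Schlichting \cite{Sch} proved that $GW$ satisfies Mayer-Vietoris for covers by two quasi-compact open subsets on every scheme with an ample family of line bundles, without any assumption on the dimension. So $GW$ is a sheaf of pointed spaces on $X$. That theorem cannot be strengthened to hyperdescent.

\subsection{Corollary}
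\label{cor:GW}
{\it
The group $GW_0(S)$ contains a non-zero phantom. In particular, $GW$ is not a hypersheaf on $X$.
}

\subsection*{\it Proof}
Let $x\in K_0(S)$ be the image of $h^2\in K_0(U_3)$ under an embedding as in theorem \ref{thm:universal} (b). It is a phantom, by lemma \ref{lem:Up} and theorem \ref{thm:hyp}. The hyperbolic functor defines a map of sheaves of pointed spaces $\Omega^{\infty}K\to GW$, so the hyperbolic class of $x$ is a phantom in $GW_0(S)$. Its underlying class in $K_0(S)$ is $x+x^*$. Since $h^3=0$ on $U_3$, we have $(h^2)^*=h^2\cdot[O(2)]=h^2$ there. Hence $x+x^*=2x$. This is non-zero, because $h^2$ is not divisible by $3$ in $K_0(U_3)$.
\Qed

\end{document}
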